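\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Sc}{\mathfrak S}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathbf I}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Optimal Schatten bounds of discrete Birman--Schwinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d\ge3$, we determine all pairs $(q,\alpha)$, endpoints included, for which the Schatten $\alpha$-norm of the Birman--Schwinger operator on $\Z^d$ is bounded by the $l^q$-norm of the potential, uniformly in the spectral parameter. For $q>1$ the critical value of $\alpha$ is the exponent of Frank and Sabin for the sphere, although the Fermi surfaces have flat and conical points. We also obtain optimal bounds for potentials in weak $l^q$ spaces.
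\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge3$, and let
\[
H_0u(x)=\sum_{|x-y|=1}(u(x)-u(y))
\]
be the negative discrete Laplacian on $l^2(\Z^d)$. The Birman--Schwinger operator of a bounded potential $V$ is
\[
Y_V(z)=|V|^{1/2}(H_0-z)^{-1}|V|^{1/2}.
\]
Tadano and Taira \cite[Theorem 1.1]{TT} proved the operator norm bound
\begin{equation}\label{BS}
\sup_{z\in\C\setminus\R}\|Y_V(z)\|<\infty
\end{equation}
for $V\in l^{d/3,\infty}$ when $d\ge4$, and for $V=O(|x|^{-2})$ when $d\ge3$. Here $\|V\|_{q,\infty}=\sup_{a>0}a\,\#\{|V|>a\}^{1/q}$.

We estimate all the singular values $s_1\ge s_2\ge\cdots$ of $Y_V(z)$. Put $\|A\|_{\Sc^\alpha}=\|(s_n(A))_n\|_{l^\alpha}$ for $0<\alpha\le\infty$, so that $\alpha=\infty$ gives the operator norm. The problem is to decide when
\begin{equation}\label{Sch}
\sup_{z\in\C\setminus\R}\|Y_V(z)\|_{\Sc^\alpha}\le C\|V\|_q
\qquad\text{for all }V\in l^q(\Z^d).
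\end{equation}
The answer involves the exponents
\[
q_d=\min\Big\{\frac d2,\frac{d+2}3\Big\},\qquad
\alpha(q)=\begin{cases}q,&0<q\le1,\\[2pt] \dfrac{(d-1)q}{d-q},&1\le q\le q_d.\end{cases}
\]

We begin with the positive results.

\begin{thm}\label{main}
Let $0<q\le q_d$ and $\alpha(q)\le\alpha\le\infty$, and suppose that $(q,\alpha)$ is neither $(1,1)$ nor $(d/2,d-1)$. Then \eqref{Sch} holds. In particular, for $d\ge5$,
\begin{equation}\label{vertex}
\sup_{z\in\C\setminus\R}\|Y_V(z)\|_{\Sc^{(d+2)/2}}\le C\|V\|_{(d+2)/3}.
\end{equation}
\end{thm}

\begin{thm}\label{weak}
\begin{itemize}
\item[$(i)$] We have $\sup_{z\in\C\setminus\R}\|Y_V(z)\|\le C\|V\|_{q_d,\infty}$.
\item[$(ii)$] If $0<q<q_d$ and $q\ne1$, then
\[
\sup_{z\in\C\setminus\R}s_n(Y_V(z))\le Cn^{-1/\alpha(q)}\|V\|_{q,\infty},\qquad n\ge1.
\]
For $q=1$ this holds with $\|V\|_1$ on the right.
\end{itemize}
\end{thm}

By Kato's theorem \cite[Theorem XIII.26]{RS}, the bound \eqref{BS} implies unitary equivalence at small coupling. Hence we have the following.

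\begin{cor}
If $V\in l^{q_d,\infty}$ is real-valued and $\lambda\in\R$ is small, then $H_0+\lambda V$ and $H_0$ are unitarily equivalent.
\end{cor}

\begin{rem}
For the operator norm, the closest earlier results are due to Taira and to Chen. Taira \cite{Ta} proved \eqref{BS} for $V\in l^{3/2}(\Z^3)$. Chen \cite{Ch} proved it for $V\in l^{(d+2)/3}$ if $d\ge5$. For $d=4$, Chen obtained the range $q<2$, and an estimate with a logarithmic loss at $q=2$. Theorem \ref{weak} $(i)$ contains these bounds and has no loss.

For the class $l^{d/3,\infty}$ of \cite{TT}, part $(ii)$ upgrades boundedness to $s_n=O(n^{-2/(d-1)})$. The potential $(1+|x|)^{-2}$ of \cite{TT} belongs to $l^{q_d,\infty}$ only for $d=3,4$.
\end{rem}

\begin{rem}
Korotyaev and M{\o}ller \cite{KM} proved the Hilbert--Schmidt case $\alpha=2$ of \eqref{Sch} for $q<6/5$ if $d=3$, and for $q<3d/(2d+1)$ if $d\ge4$. Theorem \ref{main} gives $q<3/2$ and $q\le2d/(d+1)$ respectively.

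Cuenin \cite[Proposition A.5]{Cu} derived Schatten bounds near regular points of a symbol from the Fourier decay of its level surfaces. With the decay rate $(d-1)/3$ of \cite{Ch} for $d\ge5$, that method gives $\alpha=2(d+2)/3$ at $q=q_d$. The exponent in \eqref{vertex} is $(d+2)/2$.
\end{rem}

The negative result is that no further pair is possible.

\begin{thm}\label{neg}
If $(q,\alpha)\in(0,\infty]^2$ does not satisfy the assumptions of Theorem \ref{main}, then \eqref{Sch} is false.
\end{thm}

\begin{rem}
It follows that the exponents in Theorem \ref{weak} are optimal as well. The pair $(d/2,d-1)$ is an exception only for $d=3,4$. We do not decide whether a weak Schatten bound holds at this pair.
\end{rem}

For $-\Delta$ on $\R^d$, Frank and Sabin \cite[Theorem 12]{FS} bounded the Birman--Schwinger operator in $\Sc^{(d-1)q/(d-q)}$ by $C|z|^{d/(2q)-1}\|V\|_q$ for $d/2\le q\le(d+1)/2$. Their proof uses the curvature of the sphere. On the lattice, the degeneracies of the Fermi surfaces restrict $q$, but leave the critical Schatten exponent unchanged. The pair $(d/2,d-1)$ is allowed on $\R^d$, and it is lost on $\Z^3$ and $\Z^4$ because of the hyperbolic thresholds.

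Our proof makes no use of the Fourier decay of the Fermi surfaces. As in \cite{KM}, we write the resolvent kernel as a time integral of a product of Bessel functions. We then prove $l^{r'}$--$l^r$ bounds for convolution with the \emph{squared modulus} of such an integral. This is done in Section \ref{sec2}. Section \ref{sec3} proves Theorems \ref{main} and \ref{weak}, using two auxiliary estimates from the appendices. Section \ref{sec4} proves Theorem \ref{neg}.

We fix some notation. We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $d$ and on fixed exponents, and $\jap x=(1+|x|^2)^{1/2}$. A dyadic number is an element of $2^\Z$. The cardinality of a finite set $E$ is $|E|$. The torus $\T^d=(\R/2\pi\Z)^d$ carries the normalized measure $d\xi$, and $\hat u(\xi)=\sum_xe^{-ix\cdot\xi}u(x)$. The Fourier multiplier with symbol $g$ is $g(D)$. Set
\[
h(\xi)=\sum_{j=1}^d\sin\xi_j,\qquad L=h(D),\qquad R(z)=(L-z)^{-1}.
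\]
Multiplication by $i^{x_1+\dots+x_d}$ conjugates $H_0$ to $2d+2L$. We may therefore replace $(H_0-z)^{-1}$ by $R(z)$ throughout. By taking adjoints, we may also assume $\Im z>0$. The convolution kernel of $e^{-itL}$ is
\[
U(t,x)=\prod_{j=1}^dJ_{x_j}(t),\qquad J_n(t)=\int_\T e^{i(n\xi-t\sin\xi)}d\xi=(-1)^nJ_{-n}(t).
\]
Fix $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. On $[0,\infty)$, put $\psi_1=\chi$, and $\psi_T(t)=\chi(t/T)-\chi(2t/T)$ for dyadic $T\ge2$. Then $\sum_{T\ge1}\psi_T=1$.

\section{Time averages of the propagator}\label{sec2}

For $2<r<\infty$, let $[K]_r$ be the norm of $f\mapsto K*f$ from $l^{r'}$ to $l^r$. The Riesz--Thorin theorem gives
\begin{equation}\label{RT}
[K]_r\le\|K\|_\infty^{1-2/r}\|\hat K\|_\infty^{2/r}.
\end{equation}
Put $\N_r(k)=[\,|k|^2]_r^{1/2}$. This is the best constant in
\begin{equation}\label{HS}
\|W_1\hat k(D)W_2\|_{\Sc^2}\le\N_r(k)\|W_1\|_{2r'}\|W_2\|_{2r'}.
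\end{equation}
Thus $\N_r$ is a norm, and it is monotone in $|k|$. Young's inequality gives $\N_r(k)\le\|k\|_r\le\|k\|_2$.

\begin{prop}\label{key}
Let $T\ge2$, let $a$ be a measurable function supported in $[T/2,2T]$ with $|a|\le1$, and let $k(x)=\int a(t)U(t,x)\,dt$. Put $r_d=\min\{d,4\}$.
\begin{itemize}
\item[$(i)$] If $2<r<r_d$, then $\N_r(k)\lesssim T^{(d+1)/2-d/r'}$.
\item[$(ii)$] If $r>r_d$ is sufficiently close to $r_d$, then $\N_r(k)\lesssim T^{1-q_d/r'}$.
\end{itemize}
\end{prop}

\subsection{One-dimensional estimates}

Let $\delta_T$ be the dyadic number in $[T^{-1/3},2T^{-1/3})$. We start from the dyadic decomposition
\[
1=\chi\Big(\frac{\sin\xi}{\delta_T}\Big)+\sum_{\delta_T<\delta\le1}\Big\{\chi\Big(\frac{\sin\xi}\delta\Big)-\chi\Big(\frac{2\sin\xi}\delta\Big)\Big\}
\]
and cut each term smoothly into boundedly many pieces. This gives a real partition of unity $\{\chi_I\}$ on $\T$, with $\chi_I$ supported in an arc $I$. Each arc has a dyadic scale $\delta\in[\delta_T,1]$, and there are $O(1)$ arcs of each scale. The length of $I$ is at most $\delta/10$, and $|\chi_I^{(m)}|\lesssim\delta^{-m}$. On $I$ we have, for a sign $\sigma=\pm1$ depending on $I$,
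\[
|\sin\xi|\le3\delta,\qquad|\cos\xi-\sigma|\lesssim\delta^2,\qquad
|\sin\xi|\ge\delta/3\ \text{ if }\delta>\delta_T.
\]
For $t,t+\tau\in[T/2,2T]$, define
\[
u_I(t,n)=\int_\T\chi_I(\xi)e^{i(n\xi-t\sin\xi)}d\xi,\qquad
\kappa^I_{t,\tau}(n)=u_I(t,n)\overline{u_I(t+\tau,n)}.
\]

\begin{lem}\label{one}
Let $c_0=1/24$. For every $M$,
\begin{equation}\label{u}
|u_I(t,n)|\lesssim(T\delta)^{-1/2}\Big\langle\frac{n-\sigma t}{T\delta^2}\Big\rangle^{-M}.
\end{equation}
The function $\hat\kappa^I_{t,\tau}(\zeta)$, $\zeta\in[-\pi,\pi]$, vanishes for $|\zeta|>\delta$, and
\begin{align}
|\hat\kappa^I_{t,\tau}(\zeta)|&\lesssim\delta\jap{\delta\tau}^{-1/2},\label{ka}\\
|\hat\kappa^I_{t,\tau}(\zeta)|&\lesssim\delta\jap{\delta\tau}^{-1}\qquad\text{if }\delta\le c_0\text{ and }T\delta|\zeta|\le c_0|\tau|.\label{kb}
\end{align}
\end{lem}

\begin{proof}
The bound $|u_I|\lesssim(T\delta)^{-1/2}$ follows from $|u_I|\lesssim\delta$ if $\delta=\delta_T$, and from van der Corput's lemma \cite[Chapter VIII]{St} otherwise. Suppose that $\Lambda=|n-\sigma t|\ge CT\delta^2$ with $C$ large. The phase $\phi$ then satisfies $|\phi'|\ge\Lambda/2$ and $|\phi^{(m+1)}|\lesssim\Lambda\delta^{-m}$ on $I$. Integration by parts gives
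\[
|u_I|\lesssim\delta(\Lambda\delta)^{-M}=\delta(T\delta^3)^{-M}\big(\Lambda/(T\delta^2)\big)^{-M}.
\]
Since $T\delta^3\ge1$, this proves \eqref{u}.

Next,
\[
\hat\kappa^I_{t,\tau}(\zeta)=\int\chi_I(\xi+\zeta)\chi_I(\xi)e^{i\phi(\xi)}d\xi,\qquad
\phi(\xi)=(t+\tau)\sin\xi-t\sin(\xi+\zeta).
\]
This gives the support property and the bound $O(\delta)$. The amplitude has uniformly bounded variation. The phase is a translate of $\Lambda\sin\xi$, where now $\Lambda=|t+\tau-te^{i\zeta}|\sim|\tau|+T|\zeta|$.

Under the conditions of \eqref{kb}, on the support of the amplitude,
\[
|\phi'|=|\tau\cos\xi+t(\cos\xi-\cos(\xi+\zeta))|\ge|\tau|/2-6T\delta|\zeta|\ge|\tau|/4.
\]
As $\phi'$ has boundedly many intervals of monotonicity, the integral is $O(|\tau|^{-1})$. This proves \eqref{kb}. If one of the two conditions fails, then $\Lambda\gtrsim|\tau|/\delta$. Since $|\phi'|+|\phi''|\ge\Lambda$, van der Corput's lemma bounds the integral by $C\Lambda^{-1/2}\lesssim(\delta/|\tau|)^{1/2}$. Thus \eqref{ka} holds in every case.
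\end{proof}

\subsection{Proof of Proposition \ref{key}}

Let $\I=(I_1,\dots,I_d)$ be a tuple of arcs with scales $\delta_j$ and signs $\sigma_j$. Put $\delta_-=\min_j\delta_j$ and $\delta_+=\max_j\delta_j$. Let $\chi_\I(\xi)=\prod_j\chi_{I_j}(\xi_j)$ and $k_\I=\chi_\I(D)k$. Then $k=\sum_\I k_\I$ and
\[
|k_\I|^2=\int_\R K_{\I,\tau}\,d\tau,\qquad
K_{\I,\tau}(x)=\int a(t)\overline{a(t+\tau)}\prod_j\kappa^{I_j}_{t,\tau}(x_j)\,dt.
\]
We apply Lemma \ref{one}. In the first of the following bounds, the $t$-integral is estimated by using the decay in \eqref{u} for a coordinate with $\delta_j=\delta_-$:
\begin{align}
\|K_{\I,\tau}\|_\infty&\lesssim T\delta_-^2\Big\langle\frac\tau{T\delta_-^2}\Big\rangle^{-M}\prod_j(T\delta_j)^{-1},\label{Kx}\\
\|\hat K_{\I,\tau}\|_\infty&\lesssim T\prod_j\delta_j\jap{\delta_j\tau}^{-1/2}.\label{Kz}
\end{align}
By \eqref{RT},
\begin{equation}\label{basic}
[K_{\I,\tau}]_r\lesssim T^{1-d+2d/r}\delta_-^{2-4/r}\Big\langle\frac\tau{T\delta_-^2}\Big\rangle^{-2}\prod_j\delta_j^{4/r-1}\jap{\delta_j\tau}^{-1/r}.
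\end{equation}
If $r<d$, H\"older's inequality gives $\int\prod_j\jap{\delta_j\tau}^{-1/r}d\tau\lesssim\prod_j\delta_j^{-1/d}$. Hence
\begin{equation}\label{sub}
\N_r(k_\I)^2\le\int[K_{\I,\tau}]_r\,d\tau\lesssim T^{1-d+2d/r}\delta_-^{2-4/r}\prod_j\delta_j^{4/r-1-1/d}.
\end{equation}
If $r>d$, we use $\jap{\delta_j\tau}\ge\delta_j|\tau|$ instead and obtain
\begin{equation}\label{super}
\N_r(k_\I)^2\le\int[K_{\I,\tau}]_r\,d\tau\lesssim T^{2-d/r'}\delta_-^{4-(2d+4)/r}\prod_j\delta_j^{3/r-1}.
\end{equation}
For each $\e>0$, summing geometric series gives $\sum_\I\delta_-^\e\lesssim1$. Likewise, $\sum(\delta_-/\delta_+)^\e\lesssim1$ when either $\delta_+$ or $\delta_1$ is held fixed.

\smallskip\noindent\emph{Part $(i)$.}
Since $\delta_-\le\prod_j\delta_j^{1/d}$, the right side of \eqref{sub} is at most
\[
T^{1-d+2d/r}\prod_j\delta_j^{(4/r-1)(1-1/d)}.
\]
The exponent of each $\delta_j$ is positive. Taking square roots and summing over $\I$ proves $(i)$.

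\smallskip\noindent\emph{Part $(ii)$ for $d\ge5$.}
Choose $r\in(4,5)$ so close to $4$ that $\theta=(d-2)(4/r-1)+1/d>0$, and put $\nu=1/4-1/r>0$. The powers of $\delta_j$ in \eqref{sub} are now negative, so we may replace all scales but the largest by $\delta_-$. This gives
\begin{equation}\label{five}
\Big(\int[K_{\I,\tau}]_r\,d\tau\Big)^{1/2}\lesssim
T^{-(d-2)/4}\Big(\frac{\delta_-}{\delta_+}\Big)^{\theta/2}\big(T(T\delta_+^2)^{d-1}\big)^{-\nu}.
\end{equation}
Since $T\delta_+^2\ge T^{1/3}$, the sum over $\I$ is $O(T^{-(d-2)/4-\nu q_d})=O(T^{1-q_d/r'})$.

\smallskip\noindent\emph{Part $(ii)$ for $d=3$.}
The right side of \eqref{super} is at most $T^{2-3/r'}\delta_-^{1-1/r}$. Again we take square roots and sum.

\smallskip\noindent\emph{Part $(ii)$ for $d=4$.}
Let $4<r<5$. Now \eqref{super} gives only
\begin{equation}\label{four}
\int[K_{\I,\tau}]_r\,d\tau\lesssim T^{2-4/r'}(\delta_-/\delta_+)^{1-3/r},
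\end{equation}
and a direct summation would lose a logarithm. We use Littlewood--Paley theory \cite{G} twice.

The first use follows an idea of Sabin \cite{Sa}. Choose bump functions $\tilde\chi_I$ equal to $1$ on $I$ and adapted to the doubled arc. By the Marcinkiewicz multiplier theorem, applied around $0$ and $\pi$, the multipliers $\sum_I\pm\tilde\chi_I$ are uniformly bounded on $l^s(\Z)$ for $1<s<\infty$. Taking tensor products and using Khintchine's inequality, we see that the square function of the $\tilde\chi_\I(D)$ is bounded on $l^s$, also for Hilbert space valued functions. Since $\sum_\I\chi_\I\tilde\chi_\I=1$, duality gives
\[
\|F\|_{l^{2r}(\Z^4;l^2)}\lesssim\Big\|\Big(\sum_\I\|\chi_\I(D)F\|_{l^2}^2\Big)^{1/2}\Big\|_{2r}.
\]
Apply this to $F(x)=(k(x-y)W(y))_y$, for which $\|F(x)\|_{l^2}^2=(|k|^2*|W|^2)(x)$. It follows that
\[
\N_r(k)^2\lesssim[K]_r,\qquad K=\sum_\I|k_\I|^2.
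\]

For the second use, let $P_\rho$, with $\rho\le1$ dyadic, be smooth Littlewood--Paley projections to the frequencies $|\zeta_1|\sim\rho$. Let $\tilde P_\rho$ be similar projections with $\tilde P_\rho P_\rho=P_\rho$. Since $r'<2<r$,
\[
\|K*f\|_r^2\lesssim\sum_\rho\|P_\rho K*\tilde P_\rho f\|_r^2,\qquad
\sum_\rho\|\tilde P_\rho f\|_{r'}^2\lesssim\|f\|_{r'}^2.
\]
Hence $[K]_r\lesssim\sup_\rho[P_\rho K]_r$, and it remains to prove
\begin{equation}\label{goal}
\sum_\I\int[P_\rho K_{\I,\tau}]_r\,d\tau\lesssim T^{2-4/r'}.
\end{equation}

The kernels of $P_\rho$ are bounded in $l^1$, so \eqref{Kx} and \eqref{Kz} hold for $P_\rho K_{\I,\tau}$. The terms with $\delta_1>c_0$ are therefore summed by \eqref{four}. Let $\delta_1\le c_0$. By Lemma \ref{one}, the term vanishes unless $\delta_1\gtrsim\rho$. For $|\tau|\ge CT\delta_1\rho$, we may use \eqref{kb} in the first coordinate. This improves \eqref{basic} by the factor $\jap{\delta_1\tau}^{-1/r}$. With $\mu=1-4/r>0$, we have
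\begin{align*}
\int_{|\tau|\le CT\delta_1\rho}|\tau|^{-4/r}d\tau+\int_\R|\tau|^{-4/r}\jap{\delta_1\tau}^{-1/r}d\tau
\lesssim(T\delta_1\rho)^\mu+\delta_1^{-\mu},
\end{align*}
where the second integral converges because $4<r<5$. This quantity replaces the factor $(T\delta_-^2)^\mu$ that the $\tau$-integral contributed to \eqref{four}. Consequently,
\[
\int[P_\rho K_{\I,\tau}]_r\,d\tau\lesssim
T^{2-4/r'}\Big(\frac{\delta_-}{\delta_+}\Big)^{5/r-1}\big\{(\rho/\delta_1)^\mu+(T\delta_1^3)^{-\mu}\big\}.
\]
We sum first with $\delta_1$ fixed, and then over $\delta_1\gtrsim\max\{\rho,T^{-1/3}\}$. This proves \eqref{goal}.\qed

\subsection{The critical exponent for $d\ge5$}

At $r=4$, all the scales $T$ and $\delta_+$ contribute equally to the next estimate. We sum them by localizing in space and using an exponent $r>4$. The last step of the proof is in the spirit of the refined Strichartz inequalities of \cite{MVV,RV}.

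\begin{prop}\label{crit}
Let $d\ge5$, and let $a$ be measurable with $|a(t)|\le e^{-ct}$ for some $c>0$. Then
\[
G(x)=\int_0^\infty a(t)t^{(d-2)/4}U(t,x)\,dt
\]
satisfies $\N_4(G)\le C$, where $C$ depends only on $d$.
\end{prop}

\begin{proof}
Insert $\sum_T\psi_T=1$. The term $T=1$ is bounded in $l^2$, so we discard it. Then $G=\sum_{T\ge2}T^{(d-2)/4}k^T$, where each $k^T$ is a bounded multiple of a kernel as in Proposition \ref{key}. Both $|G|$ and $\N_4$ are invariant under permutations and sign changes of the coordinates. We may thus restrict $G$ to $\Gamma=\{x:0\le x_j\le x_1\text{ for all }j\}$.

The set $\Gamma$ is the disjoint union, over dyadic $A\ge B\ge1$, of the sets
\[
\Omega=\Omega_{A,B}=\{x\in\Gamma:A\le1+x_1<2A,\ B\le1+\max_j(x_1-x_j)<2B\}.
\]
Put
\[
Q(\lambda)=\{y\in\Z^d:|y_1|\le\lambda A,\ \max_j|y_j-y_1|\le\lambda B\}.
\]
Then $\Omega\subset Q(2)$, and $|Q(\lambda)|\sim AB^{d-1}$ for fixed $\lambda>0$. With $r$ and $\nu$ as in \eqref{five}, we claim that
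\begin{equation}\label{local}
\N_r(1_\Omega G)\lesssim(AB^{d-1})^{-\nu}.
\end{equation}

Let $Q=Q(1/100)$ and $\varphi=|Q|^{-1}1_{\Omega+Q}*1_Q$. Then $1_\Omega\le\varphi\le1$. By the Cauchy--Schwarz inequality and Plancherel's theorem, $\|\hat\varphi\|_1\lesssim1$. Hence \eqref{Kz} holds for $\varphi K_{\I,\tau}$.

Let $x\in\operatorname{supp}\varphi\subset\Omega+Q(1/50)$. If $A\ge2$, then $x_1\ge A/4$. If $B\ge2$, then $x_1-|x_j|\ge B/4$ for some $j$, so that $\max_j|x_j-\sigma_jt|\ge B/8$ for all $t>0$. In every case, for $t\in[T/2,2T]$,
\[
\prod_j\Big\langle\frac{x_j-\sigma_jt}{T\delta_j^2}\Big\rangle\gtrsim\jap{A/T}+\jap{B/(T\delta_+^2)}.
\]
By \eqref{u}, the bound \eqref{Kx} therefore holds for $\varphi K_{\I,\tau}$ with the additional factor $\jap{A/T}^{-M}\jap{B/(T\delta_+^2)}^{-M}$, for any $M$. The same is then true of \eqref{five}. Moreover, $\N_r(1_\Omega k^T_\I)^2\le\int[\varphi K_{\I,\tau}]_r\,d\tau$. Summing with $S=T\delta_+^2$ fixed gives
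\[
\N_r(1_\Omega G)\lesssim\sum_{T,S\text{ dyadic}}(TS^{d-1})^{-\nu}\jap{A/T}^{-M}\jap{B/S}^{-M},
\]
which proves \eqref{local}.

Now let $p=r'<4/3$, $K_{A,B}=1_\Omega|G|^2$ and $f,g\ge0$. In the sum $\sum_{x,y}K_{A,B}(x-y)f(y)g(x)$, insert $1=|Q(2)|^{-1}\sum_u1_{Q(2)}(u-y)$. Every nonzero term has $u-x,u-y\in Q(4)$. Since $1+2\nu=\frac2p(1-\frac p4)$, the bound \eqref{local} yields
\[
(g,K_{A,B}*f)\lesssim\sum_u(w_{A,B}*f^p)(u)^{1/p}(w_{A,B}*g^p)(u)^{1/p},
\]
where $w_{A,B}=(AB^{d-1})^{p/4-1}1_{Q(4)}$. Put $w=\sum_{A,B}w_{A,B}$. The Cauchy--Schwarz inequality and $2/p\ge1$ give
\[
\sum_{A,B}(g,K_{A,B}*f)\lesssim\|w*f^p\|_{2/p}^{1/p}\|w*g^p\|_{2/p}^{1/p}.
\]
In the lattice coordinates $y_1$ and $y'=(y_j-y_1)_{j\ge2}$,
\[
w(y)\lesssim\jap{y_1}^{-(1-p/4)}\jap{y'}^{-(d-1)(1-p/4)}.
\]
We have $1<\frac4{3p}<\frac2p$ and $\frac{3p}4-\frac p2=\frac p4$. The Hardy--Littlewood--Sobolev inequalities on $\Z$ and $\Z^{d-1}$, combined by Minkowski's inequality, give
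\[
\|w*f^p\|_{2/p}\lesssim\|f^p\|_{4/(3p)}=\|f\|_{4/3}^p.
\]
The same holds for $g$. Hence $\N_4(1_\Gamma G)\lesssim1$.
\end{proof}

\section{Proofs of positive results}\label{sec3}

\subsection{Estimates between finite sets}

For nonempty finite sets $E,F\subset\Z^d$, put
\[
N=(|E||F|)^{1/2},\qquad\omega=\min\{|E|/|F|,|F|/|E|\}.
\]
We prove estimates that gain a power of $\omega$, a device familiar from \cite{KT} and \cite{BS}.

\begin{prop}\label{sets}
Suppose either that $0<q<q_d$, $q\ne1$ and $\alpha=\alpha(q)$, or that $q=q_d$ and $\alpha(q_d)<\alpha\le\infty$. Then there is $\e>0$ such that, uniformly in $E$, $F$ and $z$,
\[
\|1_ER(z)1_F\|_{\Sc^\alpha}\lesssim N^{1/q}\omega^\e.
\]
\end{prop}

\begin{proof}
Write $R(z)=\sum_{T\ge1}R_T$, where
\[
R_T=m_T(L),\qquad m_T(\lambda)=i\int_0^\infty\psi_T(t)e^{it(z-\lambda)}dt.
\]
Put $z_1=i$, and $z_T=\Re z+i/T$ for $T\ge2$. For $|\lambda|\le d$ we have
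\begin{equation}\label{m}
|m_T(\lambda)|\lesssim T\jap{T(\lambda-\Re z_T)}^{-2}=\Im(\lambda-z_T)^{-1}.
\end{equation}
This is clear for $T=1$ and follows by integration by parts for $T\ge2$.

The distribution of $\sin\xi$ has the density $\varrho(y)=\pi^{-1}(1-y^2)^{-1/2}1_{|y|<1}$, which belongs to $L^s$ for $s<2$. By Young's inequality, $\varrho*\varrho\in L^3$ and $\varrho*\varrho*\varrho\in L^\infty$. So the distribution of $h$ has a bounded density, and \eqref{m} gives
\begin{equation}\label{ms}
\|m_T\circ h\|_{L^s(\T^d)}\lesssim T^{1-1/s},\qquad1\le s\le\infty.
\end{equation}
We also use the elementary facts
\begin{equation}\label{el}
\begin{gathered}
\|W_1g(D)\|_{\Sc^2}=\|W_1\|_2\|g\|_2,\\
\|W_1g(D)W_2\|_{\Sc^1}\le\|W_1\|_2\|g\|_1\|W_2\|_2.
\end{gathered}
\end{equation}

\smallskip\noindent\emph{The case $q<1$.}
The rank of $1_ER(z)1_F$ is at most $N\omega^{1/2}$. By Lemma \ref{trace}, its singular values are $O(N/n)$. Its $\Sc^q$-norm is therefore $O(N(N\omega^{1/2})^{1/q-1})$, as required.

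\smallskip\noindent\emph{The case $1<q<q_d$.}
Let $\mathcal R$ be the set of $(a_1,a_2,b)\in\R^3$ such that
\begin{equation}\label{reg}
s_n(1_ER_T1_F)\lesssim T\Big(\frac{|E|}{T^d}\Big)^{a_1}\Big(\frac{|F|}{T^d}\Big)^{a_2}\Big(\frac{T^{d-1}}n\Big)^b
\end{equation}
uniformly in $n,T,E,F,z$. Taking geometric means shows that $\mathcal R$ is convex. Recall that $s_n(A)\le n^{-1/\beta}\|A\|_{\Sc^\beta}$. By \eqref{ms} and \eqref{el}, $\mathcal R$ contains
\[
(0,0,0),\qquad(\tfrac12,\tfrac12,1),\qquad(\tfrac12,0,\tfrac12),\qquad(0,\tfrac12,\tfrac12).
\]
By \eqref{HS} and Proposition \ref{key} $(i)$, it contains $(\frac1{2r'},\frac1{2r'},\frac12)$ for $2<r<r_d$. Here and below, the term $T=1$ is handled by $\N_r(k)\le\|k\|_2$.

We show that $(\frac1{2q},\frac1{2q},\frac1\alpha)$ is an interior point of $\mathcal R$. Since $\mathcal R$ has points on both sides of the plane $a_1=a_2$, it suffices to work in this plane, with coordinates $(a_1+a_2,b)$. The closure of this section of $\mathcal R$ contains
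\[
O=(0,0),\qquad P=(1,1),\qquad Q=(1/r_d',1/2).
\]
The point $(1/q,1/\alpha(q))$ lies on the open segment from $P$ to $X=(1/q_d,1/\alpha(q_d))$. If $d\ge4$, then $X=\frac4{d+2}Q$, so this segment is interior to the triangle $OPQ$. If $d=3$, then $X=Q$. In that case Lemma \ref{three} supplies the further point $(1,1-\frac1{200})$, and this point and $O$ lie on opposite sides of the line $PQ$. The claim follows in both cases.

Write $\{u\}=\min(u,u^{-1})$. Take the minimum of \eqref{reg} over the vertices of a small cube centred at the interior point. Since $1+(d-1)/\alpha=d/q$, we obtain
\[
s_n(1_ER_T1_F)\lesssim N^{1/q}n^{-1/\alpha}\big(\{|E|/T^d\}\{|F|/T^d\}\{n/T^{d-1}\}\big)^{2\e}.
\]
We take the $l^\alpha$-norm in $n$ and then sum over $T$, using $\{|E|/T^d\}\{|F|/T^d\}\le\omega$. The result is $O(N^{1/q}\omega^\e)$.

\smallskip\noindent\emph{The case $q=q_d$.}
Let $r$ be as in Proposition \ref{key} $(ii)$, and put $p=r'<q$. For every $T_0>0$,
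\begin{equation}\label{tail}
\sum_{T>T_0}\|1_ER_T1_F\|_{\Sc^2}\lesssim T_0^{1-q/p}N^{1/p}.
\end{equation}
Also $\sum_{T\le T_0}\|R_T\|\lesssim T_0$. The choice $T_0=(Nn^{-p/2})^{1/q}$ gives
\begin{equation}\label{sn}
s_n(1_ER(z)1_F)\lesssim N^{1/q}n^{-p/(2q)}.
\end{equation}
By \eqref{m}, and by \eqref{sn} with $F=E$ and $n=1$,
\[
\|1_ER_T\|^2\lesssim T\|1_E\Im R(z_T)1_E\|\lesssim T|E|^{1/q}.
\]
The same argument applies to $R_T1_F$. Hence $\|1_ER_T1_F\|\lesssim T^{1/2}(N\omega^{1/2})^{1/(2q)}$. Use this for $T\le T_0=(N\omega^{-1/4})^{1/q}$, and use \eqref{tail} for the other terms. We find
\begin{equation}\label{off}
\|1_ER(z)1_F\|\lesssim N^{1/q}\big(\omega^{1/(8q)}+\omega^{(1/p-1/q)/4}\big).
\end{equation}
As $r\downarrow r_d$, we have $2q/p\to2q_d/r_d'=\alpha(q_d)$. We may therefore assume $p/(2q)>1/\alpha$. A geometric mean of \eqref{sn} and \eqref{off}, with a small weight on the latter, gives $s_n\lesssim N^{1/q}\omega^\e n^{-b}$ with $b>1/\alpha$. This completes the proof.
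\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{pfmain}

By approximation at fixed $z$, we may assume that $V$ is finitely supported. Enumerate $\Z^d=\{x^{(1)},x^{(2)},\dots\}$ so that $|V(x^{(n)})|$ is non-increasing. For $j,k\ge0$, put
\[
E_j=\{x^{(n)}:2^j\le n<2^{j+1}\},\qquad c_j=2^{j/q}\max_{E_j}|V|,\qquad A_{jk}=1_{E_j}Y_V(z)1_{E_k}.
\]
Then $\|c\|_q\lesssim\|V\|_q$ and $\|c\|_\infty\le\|V\|_{q,\infty}$.

Let $(q,\alpha)$ be as in Proposition \ref{sets}. Then $\|A_{jk}\|_{\Sc^\alpha}\lesssim(c_jc_k)^{1/2}2^{-\e|j-k|}$. For fixed $m$, the blocks $A_{j,j+m}$ act between mutually orthogonal subspaces. Hence
\[
\Big\|\sum_jA_{j,j+m}\Big\|_{\Sc^\alpha}=\big\|(\|A_{j,j+m}\|_{\Sc^\alpha})_j\big\|_{l^\alpha}\lesssim2^{-\e|m|}\|c\|_\alpha.
\]
Since $\|\cdot\|_{\Sc^\alpha}^{\min(1,\alpha)}$ is subadditive, summation in $m$ gives
\begin{equation}\label{lor}
\|Y_V(z)\|_{\Sc^\alpha}\lesssim\|c\|_\alpha.
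\end{equation}
As $\alpha\ge q$, this implies \eqref{Sch}. Moreover, \eqref{Sch} persists when $\alpha$ increases or $q$ decreases. This covers every pair in the theorem except the one in \eqref{vertex}.

For that pair we use complex interpolation in Schatten classes, as in \cite{FS}. Let $d\ge5$ and $s=(d+2)/4$. On $l^2(\operatorname{supp}V)$, consider
\[
Z(\zeta)=e^{\zeta^2}|V|^{\zeta/2}\big(i(L-z)\big)^{-\zeta}|V|^{\zeta/2},\qquad0\le\Re\zeta\le s,
\]
with the principal branch of the power. The spectrum of $i(L-z)$ is a compact subset of the open right half-plane. Thus $Z$ is analytic and bounded in the strip, and $\|Z(\zeta)\|\lesssim1$ for $\Re\zeta=0$. For $\Re\zeta=s$, we have
\[
\big(i(L-z)\big)^{-\zeta}=\frac1{\Gamma(\zeta)}\int_0^\infty t^{\zeta-1}e^{itz}e^{-itL}dt,\qquad
\frac1{|\Gamma(\zeta)|}\lesssim e^{\pi|\Im\zeta|/2}.
\]
On this line, Proposition \ref{crit} and \eqref{HS} give
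\[
\|Z(\zeta)\|_{\Sc^2}\lesssim\||V|^{s/2}\|_{8/3}^2=\|V\|_{(d+2)/3}^s.
\]
The three lines theorem for Schatten norms \cite[Theorem 2.9]{Si} yields $\|Z(1)\|_{\Sc^{2s}}\lesssim\|V\|_{(d+2)/3}$, which is \eqref{vertex}.\qed

\subsection{Proof of Theorem \ref{weak}}

Part $(i)$ is \eqref{lor} with $(q,\alpha)=(q_d,\infty)$. The case $q=1$ of $(ii)$ is Lemma \ref{trace}.

For the other cases, normalize $\|V\|_{q,\infty}=1$ and keep the notation of Subsection \ref{pfmain}. Choose $q_-<q<q_+$ in the same component of $(0,q_d)\setminus\{1\}$. Put $\alpha=\alpha(q)$ and $\alpha_\pm=\alpha(q_\pm)$. Then
\[
1/\alpha_\pm-1/\alpha=\gamma(1/q_\pm-1/q),
\]
where $\gamma=1$ if $q<1$, and $\gamma=d/(d-1)$ if $q>1$. Proposition \ref{sets} gives
\[
\|A_{jk}\|_{\Sc^{\alpha_\pm}}\lesssim2^{\frac{j+k}2(\frac1{q_\pm}-\frac1q)}2^{-\e|j-k|}.
\]
Let $Y_-$ be the sum of the blocks with $2^{(j+k)/2}\le n^\gamma$, and let $Y_+$ be the sum of the others. Summing geometric series, we obtain $\|Y_\pm\|_{\Sc^{\alpha_\pm}}\lesssim n^{1/\alpha_\pm-1/\alpha}$. Therefore
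\[
s_n(Y_V(z))\le s_{\lceil n/2\rceil}(Y_-)+s_{\lceil n/2\rceil}(Y_+)\lesssim n^{-1/\alpha},
\]
which proves $(ii)$.\qed

\section{Proofs of negative results}\label{sec4}

\subsection{A lower bound}

For a nonempty finite set $E$, the function $\Phi_E=|E|^{-1}|\hat1_E|^2$ is a probability density on $\T^d$. It satisfies $\Phi_E(\eta)\gtrsim|E|$ whenever $|x\cdot\eta|\le1$ for all $x\in E$. Put
\[
\Theta(\xi)=\int_{\T^d}\frac{\Phi_E(\eta-\xi)}{h(\eta)-z}\,d\eta.
\]
The integrand has non-negative imaginary part. The next lemma is a form of the Berezin--Lieb inequality.

\begin{lem}\label{BL}
We have $\|1_ER(z)1_E\|\ge\sup|\Theta|$. For $1\le\alpha<\infty$,
\[
\|1_ER(z)1_E\|_{\Sc^\alpha}^\alpha\ge|E|\int_{\T^d}|\Theta|^\alpha d\xi.
\]
\end{lem}

\begin{proof}
The unit vector $e_\xi=|E|^{-1/2}1_Ee^{ix\cdot\xi}$ satisfies $\Theta(\xi)=(e_\xi,R(z)e_\xi)$, which gives the first bound. Let $(u_n)$ and $(v_n)$ be the orthonormal bases of $l^2(E)$ in a singular value decomposition of $1_ER(z)1_E$. Then
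\[
|\Theta(\xi)|\le\sum_ns_np_n(\xi),\qquad p_n(\xi)=\tfrac12\big(|(u_n,e_\xi)|^2+|(v_n,e_\xi)|^2\big).
\]
Since $\sum_np_n=1$ and $\int p_n\,d\xi=|E|^{-1}$, Jensen's inequality gives the second bound.
\end{proof}

\subsection{Proof of Theorem \ref{neg}}

Suppose that \eqref{Sch} holds. Then
\begin{equation}\label{test}
\|1_ER(z)1_E\|_{\Sc^\alpha}\le C|E|^{1/q}
\end{equation}
for all $E$ and $z$. Below, $M$ is a large integer and $c>0$ is a small constant.

\smallskip\noindent\emph{Sparse sets.}
The kernel of $R(i)$ tends to zero at infinity and is nonzero at the origin. Take $M$ points in \eqref{test} and let their mutual distances tend to infinity. We get $M^{1/\alpha}\lesssim M^{1/q}$, so $\alpha\ge q$.

\smallskip\noindent\emph{The pair $(1,1)$.}
Let $E=[-M,M]^d\cap\Z^d$. By Fej\'er's theorem, $\Theta\to(h-z)^{-1}$ uniformly as $M\to\infty$. If $q=\alpha=1$, Lemma \ref{BL} gives $\int|h-z|^{-1}d\xi\le C$. This is false as $z\to0$, because $h(0)=0$ and $\nabla h(0)\ne0$.

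\smallskip\noindent\emph{The flat point.}
This is the Knapp example of \cite{TT}. Let
\[
E=\{x:|x_1|\le M^3,\ \max_j|x_j-x_1|\le M\},\qquad z=iM^{-3}.
\]
The set where $|\sum_j\eta_j|\le cM^{-3}$ and $|\eta_j|\le c/M$ for $j\ge2$ has measure comparable to $M^{-d-2}\sim|E|^{-1}$. On it, $\Phi_E\gtrsim|E|$ and $|h|\lesssim M^{-3}$. Thus $\Im\Theta(0)\gtrsim M^3$, and \eqref{test} forces $q\le(d+2)/3$.

\smallskip\noindent\emph{A hyperbolic threshold.}
By the Morse lemma, near $(-\frac\pi2,\frac\pi2,\dots,\frac\pi2)$ there are smooth coordinates $v=(v_1,v')$ in which $h=d-2+v_1^2-|v'|^2$. Let $E=[-M,M]^d\cap\Z^d$ and $z=d-2+iM^{-2}$. For dyadic $\delta\in[1/M,c]$, the sets
\[
\Sigma_\delta=\{v:\delta\le|v'|<2\delta,\ |v_1-|v'||\le c/M\}
\]
are disjoint and have measure comparable to $\delta^{d-1}/M$.

Fix $v\in\Sigma_\delta$, and consider the points $w$ with
\[
|w'-v'|\le c/M,\qquad|w_1-|w'||\le c/(\delta M^2).
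\]
They lie within distance $4c/M$ of $v$, and they form a set of measure comparable to $M^{-d-1}/\delta$. On this set $\Im(h-z)^{-1}\gtrsim M^2$. Hence $\Im\Theta\gtrsim M/\delta$ on $\Sigma_\delta$.

Taking $\delta\sim1/M$ in the first bound of Lemma \ref{BL} gives $M^2\lesssim M^{d/q}$, so $q\le d/2$. If $1\le\alpha<\infty$, the second bound gives
\[
\sum_{1/M\le\delta\le c}(M\delta)^{d-1}(M/\delta)^\alpha\lesssim M^{d\alpha/q}.
\]
The term with $\delta\sim c$ shows that $1+(d-1)/\alpha\le d/q$. Together with $\alpha\ge q$, this proves $\alpha\ge\alpha(q)$. Finally, if $(q,\alpha)=(d/2,d-1)$, the left side is comparable to $M^{2(d-1)}\log M$, while the right side is $M^{2(d-1)}$. This pair is therefore excluded.\qed

\appendix

\section{A weak trace class estimate}

We use the classical weak type $(1,1)$ bound for triangular truncation \cite[Chapter III]{GK}: if $A$ is a finite matrix and $P_1,\dots,P_m$ are mutually orthogonal projections, then
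\begin{equation}\label{tri}
s_n\Big(\sum_{i<j}P_iAP_j\Big)\le Cn^{-1}\|A\|_{\Sc^1}
\end{equation}
with an absolute constant $C$.

\begin{lem}\label{trace}
For $W_1,W_2\in l^2$, we have $s_n(W_1R(z)W_2)\lesssim n^{-1}\|W_1\|_2\|W_2\|_2$, uniformly in $z$.
\end{lem}

\begin{proof}
We may assume that $W_1$ and $W_2$ are finitely supported. For $\Im w>0$, let $\beta$ be the solution of $\beta+\beta^{-1}=2w$ with $|\beta|<1$. Then
\[
\int_\T\frac{e^{ix_1\xi_1}}{\sin\xi_1-w}\,d\xi_1=\frac{i^{x_1}\beta^{|x_1|}}{\beta-w},\qquad|\beta-w|=|w^2-1|^{1/2}.
\]
On each half-line $\pm x_1\ge0$, the numerator equals $|\beta|^{|x_1|}e^{ix_1\vartheta_\pm}$ for some real $\vartheta_\pm$. These are the Fourier coefficients of a translated Poisson kernel, which has integral one.

Take $w=z-\sum_{j\ge2}\sin\xi_j$ and integrate in $\xi_2,\dots,\xi_d$. We obtain symbols $g_\pm$ such that the kernels of $R(z)$ and $g_\pm(D)$ agree on $\pm x_1\ge0$, and
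\[
\|g_\pm\|_1=\int|(z-\lambda)^2-1|^{-1/2}\varrho^{*(d-1)}(\lambda)\,d\lambda\lesssim1.
\]
The last bound follows from H\"older's inequality, because $\varrho^{*(d-1)}\in L^3$ has compact support and $|w^2-1|^{-1/2}\le|w-1|^{-1/2}+|w+1|^{-1/2}$.

Thus $W_1R(z)W_2$ is the sum of $W_1g_+(D)W_2$ and the truncation of $W_1(g_--g_+)(D)W_2$ to the entries $(x,y)$ with $x_1<y_1$. The lemma follows from \eqref{el} and \eqref{tri}.
\end{proof}

\section{An additional estimate in dimension three}

\begin{lem}\label{three}
Let $d=3$. In the notation of Section \ref{sec3},
\[
s_n(1_ER_T1_F)\lesssim\frac Nn\Big(\frac n{T^2}\Big)^{1/200}.
\]
\end{lem}

\begin{proof}
For $n\ge T^2$, this follows from \eqref{ms} and \eqref{el}. Let $n<T^2$, so that $T\ge2$. Put $y_j=\sin\xi_j$ and
\[
\Delta(\xi)=\sum_{j=1}^3(1-y_j^2)\prod_{i\ne j}y_i.
\]
For $0<\e\le1$, write $m_T\circ h=g_0+g_1$ with $g_0=\chi(\Delta/\e)\,m_T\circ h$.

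We first estimate $g_0$. On the plane $y_1+y_2+y_3=\lambda$,
\[
\Delta=y_1y_2+(y_1+y_2-\lambda y_1y_2)(\lambda-y_1-y_2).
\]
This is a quadratic polynomial in $y_1$ with leading coefficient $\lambda y_2-1$. Hence the set $S_\lambda=\{(y_1,y_2)\in[-1,1]^2:|\Delta|\le2\e\}$ has area at most
\[
C\int_{-1}^1\e^{1/2}|1-\lambda y_2|^{-1/2}dy_2\lesssim\e^{1/2}.
\]
Since $\varrho^{5/4}\in L^{3/2}$, its threefold convolution is bounded. H\"older's inequality with the exponents $5/4$ and $5$ gives
\[
\int_{S_\lambda}\varrho(y_1)\varrho(y_2)\varrho(\lambda-y_1-y_2)\,dy_1dy_2\lesssim\e^{1/10}.
\]
By \eqref{m}, $\|g_0\|_1\lesssim\e^{1/10}$. Therefore $\|1_Eg_0(D)1_F\|_{\Sc^1}\lesssim N\e^{1/10}$.

We turn to $g_1$. With $t=Tu$ and $w=(u,\xi)$, the kernel of $g_1(D)$ has the form
\[
T\int e^{iT\Psi(w)}b(w)\,dw,\qquad\Psi=\frac{x\cdot\xi}T+u(\Re z-h(\xi)).
\]
Here $|\partial^\beta b|\lesssim\e^{-|\beta|}$ uniformly in $z$ and $T$. On the support of $b$, we have $1/2\le u\le2$ and $|\Delta|\ge\e$. The derivatives of $\Psi$ of order at least two are uniformly bounded, and $\det\Psi''=-u^2\Delta$. Thus $|\Psi''v|\gtrsim\e|v|$ on this support.

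Cut $b$ smoothly into $O(\e^{-4})$ pieces $b_0$, supported in balls of radius $c\e$ with $c$ small. Following \cite[Chapter VIII]{St}, write
\[
\Big|\int e^{iT\Psi}b_0\,dw\Big|^2=\iint e^{iT(\Psi(w+v)-\Psi(w))}b_0(w+v)\overline{b_0(w)}\,dw\,dv.
\]
On the support of the integrand, the $w$-gradient of $\Psi(w+v)-\Psi(w)$ has length $\gtrsim\e|v|$. Its $w$-derivatives of positive order are $O(|v|)$. Integration by parts bounds the inner integral by $C\e^4\jap{T\e^2v}^{-5}$. So each piece is $O(\e^{-2}T^{-2})$, and the kernel of $g_1(D)$ is $O(\e^{-6}T^{-1})$. Therefore $\|1_Eg_1(D)1_F\|_{\Sc^2}\lesssim N\e^{-6}T^{-1}$.

Combining the two estimates, we obtain
\[
s_n(1_ER_T1_F)\lesssim\frac Nn\Big\{\e^{1/10}+\e^{-6}\Big(\frac n{T^2}\Big)^{1/2}\Big\}.
\]
The choice $\e=(n/T^2)^{1/20}$ proves the lemma.
\end{proof}

\end{document}
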